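\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On supercongruences of van Hamme type for triple products of Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swisher proved van Hamme's supercongruences (B.2), (E.2) and (F.2) as cases of one theorem. We extend that theorem to sums of triple products of Jacobi polynomials with three free arguments, truncated at any multiple $N$ of $p$, modulo $N^3$. As a consequence, every spherical or hyperbolic triangle whose angles are rational multiples of $\pi$ has a Ramanujan type supercongruence, and (B.2) is the one with three right angles. We find the next term modulo $N^4$, prove a converse, and give an analog for quadrilaterals.
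\end{abstract}

\maketitle

\section{Introduction}

The oldest of the series for $1/\pi$ now named after Ramanujan is Bauer's formula of 1859,
\[
\sum_{k=0}^\infty(4k+1)(-1)^k\frac{(\frac12)_k^3}{k!^3}=\frac2\pi .
\]
In 1997, van Hamme \cite{vH} proposed $p$-adic counterparts of this series and twelve others. Throughout, $p$ is an odd prime. For $a\in\Z_p$, let $n\in\{0,\dots,p-1\}$ be the residue of $-a$, and let $a'=(a+n)/p$ be Dwork's dash \cite{Dwork}. The main theorem of Swisher \cite[Theorem 1.1]{Swisher} says that
\begin{equation}\label{swisher}
\sum_{k=0}^{n}(2k+a)(-1)^k\frac{(a)_k^3}{k!^3}\equiv(-1)^npa'\pmod{p^3}
\end{equation}
for $a\in\{\frac12,\frac13,\frac14\}$. It contains van Hamme's (B.2), (E.2) and (F.2).

The case (B.2) was first proved by Mortenson \cite{Mortenson}, and again by Zudilin \cite{Zudilin} and Long \cite{Long}. Wang and Sun \cite{WangSun} proved \eqref{swisher} for all $a\in\Z_p$. Refinements modulo $p^4$ are due to Sun \cite{Sun} for $a=\frac12$, and to Guo and Wang \cite{GuoWang} for all $a$. Guo and Zudilin \cite{GuoZudilin} proved Dwork type versions of (B.2), (E.2) and (F.2) modulo $p^{3r}$.

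All of these results keep the summand of \eqref{swisher}. However, Bauer's series is the case $x_1=x_2=x_3=0$ of Dougall's formula \cite{Dougall} for Legendre polynomials,
\[
\sum_{k=0}^\infty(2k+1)P_k(x_1)P_k(x_2)P_k(x_3)=\frac{2}{\pi\sqrt{1-x_1^2-x_2^2-x_3^2+2x_1x_2x_3}},
\]
where the $x_j$ are the cosines of the sides of a spherical triangle. Guo \cite{Guo} evaluated the truncation at $k=p-1$ modulo $p^2$ for $x_1=x_2=\pm x_3$, settling a conjecture of Sun. The Jacobi analog of Dougall's series was studied by Gasper \cite{Gasper}.

In this paper we show that \eqref{swisher} also has three free parameters. Let
\[
R_k(a;t)={}_2F_1(-k,k+a;1;t),\qquad
S_N(a)=\sum_{k=0}^{N-1}(2k+a)R_k(a;t_1)R_k(a;t_2)R_k(a;t_3).
\]
Then $R_k(a;1)=(-1)^k(a)_k/k!$ and $R_k(1;t)=P_k(1-2t)$. Put $s_j=1-t_j$, and define $\xi$, $\eta$ and $\Phi_N$ by
\[
\xi+\eta=s_1+s_2+s_3-1,\qquad \xi\eta=s_1s_2s_3,\qquad \Phi_N(a)=S_N(a)-\eta S_N(a+1).
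\]

Let $\cO$ be a $p$-adically complete, torsion free $\Z_p$-algebra with an endomorphism $\sigma$ such that $x^\sigma\equiv x^p\pmod p$. The main examples are $\Z_p$ and its unramified extensions. When $x$ is a unit, set
\[
\ell(x)=\frac1p\log\frac{x^p}{x^\sigma},\qquad
\varphi_x(b)=\begin{cases}-1/b&\text{if }b\in\Z_p^\times,\\ (e^{b\ell(x)}-1)/b&\text{if }b\in p\Z_p,\end{cases}
\]
with $\varphi_x(0)=\ell(x)$. For $\cO=\Z_p$, $\ell(x)$ is congruent modulo $p$ to the Fermat quotient of $x$. When $1-x$ is also a unit, let $q\to\infty$ through powers of $p$ and set
\[
\Lambda_a(x)=\lim\frac1{1-x^q}\sum_{j=1}^qx^j\varphi_x(a-j),\qquad
L_m(x)=\lim\frac1{1-x^q}\sum_{\substack{0<j<q\\ p\nmid j}}\frac{x^j}{j^m}.
\]
Limits of this kind go back to Koblitz \cite{Koblitz} and Coleman \cite{Coleman}, and $L_2$ is the modified $p$-adic dilogarithm. We write $\cyc$ for a sum over the cyclic permutations of the indices $1,2,3$.

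\begin{theorem}\label{main}
Let $a\in\Z_p$ and $N=pM$ with $M\geq1$. Suppose that $t_j,s_j\in\cO^\times$ and $\xi\in\cO$. Put $A_j=R_N(a;t_j)$, $B_j=R_{N-1}(a+1;t_j)$ and $\rho_a=\xi^ne^{-pa'\ell(\xi)}$. Then
\[
\Phi_N(a)\equiv p\rho_a\Phi_M(a')^\sigma+N^2\cyc\left(\Lambda_a\Big(\frac{s_1}{\xi}\Big)B_1A_2A_3-\Lambda_a\Big(\frac{s_2s_3}{\xi}\Big)A_1B_2B_3\right)\pmod{N^3}.
\]
This also holds for $t_1=t_2=t_3=1$, $\xi=-1$, $\eta=0$, with $\Lambda_a(0)=0$.
\end{theorem}

At $t_1=t_2=t_3=1$ and $M=1$ this is \eqref{swisher}, because the terms with $n<k<p$ vanish modulo $p^3$. At other points, interchanging $\xi$ and $\eta$ gives a second congruence, and the two determine $S_N(a)$ modulo $N^3$ when $\xi-\eta$ is a unit. For $M=1$ the right hand side is explicit, since $\Phi_1(a')=a'-(a'+1)\eta$, while $A_j\equiv1-(a'+1)t_j^p$ and $B_j\equiv s_j^n$ modulo $p$.

Now let $x_j=1-2t_j$, so that
\[
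T_N=S_N(1)=\sum_{k=0}^{N-1}(2k+1)P_k(x_1)P_k(x_2)P_k(x_3)
\]
is the truncation of Dougall's series. Put
\[
\delta=\xi-\eta,\qquad z_0=\frac\xi\eta,\qquad z_j=\frac{s_j-\eta}{s_j-\xi}\quad(j=1,2,3).
\]
Then $4\delta^2=x_1^2+x_2^2+x_3^2-2x_1x_2x_3-1$ and $z_0z_1z_2z_3=1$. Let $C_j=B_j-A_j$. For $a=0$ we have $2A_j=P_{N-1}(x_j)+P_N(x_j)$ and $2C_j=P_{N-1}(x_j)-P_N(x_j)$, and in this case we set
\[
W_0=A_1A_2A_3,\quad W_1=A_1C_2C_3,\quad W_2=C_1A_2C_3,\quad W_3=C_1C_2A_3 .
\]
Let $W_j^*$ be $W_j$ with the letters $A$ and $C$ interchanged.

\begin{corollary}\label{legendre}
If $t_j,s_j\in\cO^\times$, $\xi\in\cO$ and $N=pM$, then
\[
\delta T_N\equiv p(\delta T_M)^\sigma+N^2\sum_{j=0}^3\ell(z_j)W_j\pmod{N^3}.
\]
\end{corollary}

The $z_j$ can be used as coordinates. Given $z_0z_1z_2z_3=1$, with $1-z_j$ and $1-z_iz_j$ invertible for $i\ne j$, we recover the other quantities from
\begin{equation}\label{param}
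\begin{gathered}
s_1=\frac{z_1(1-z_2)(1-z_3)}{(1-z_1z_2)(1-z_1z_3)},\qquad
t_1=\frac{(1-z_1)(1-z_1z_2z_3)}{(1-z_1z_2)(1-z_1z_3)},\\
\xi=z_0\eta=-\frac{(1-z_1)(1-z_2)(1-z_3)}{(1-z_1z_2)(1-z_1z_3)(1-z_2z_3)}
\end{gathered}
\end{equation}
and cyclic permutations. For a spherical or hyperbolic triangle with angles $\theta_1,\theta_2,\theta_3$, take $z_0=-e^{i(\theta_1+\theta_2+\theta_3)}$ and $z_0z_j=e^{2i\theta_j}$. Then \eqref{param} gives the half-side formulas, and the $x_j$ are the cosines, or hyperbolic cosines, of the sides. The angles lie in $\Q\pi$ exactly when the $z_j$ are roots of unity.

\begin{theorem}\label{triangle}
Take a spherical or hyperbolic triangle for which the $z_j$ are $m$th roots of unity. Let $p\nmid 2m$, $\cO=\Z_p[\zeta_m]$ and $N=pM$. Then
\begin{equation}\label{super}
\delta T_N\equiv p(\delta T_M)^\sigma\pmod{N^3}.
\end{equation}
If $p\geq5$, and $V_j=-L_2(z_j)+\sum_{i\ne j}\big(L_2(z_i)+L_2(z_iz_j)\big)$ with $i,j\in\{0,1,2,3\}$, then
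\begin{equation}\label{super4}
\delta T_N\equiv p(\delta T_M)^\sigma+N^3\sum_{j=0}^3V_jW_j^*\pmod{N^4}.
\end{equation}
\end{theorem}

Three right angles and $M=1$ give (B.2) together with Sun's refinement. For three angles $2\pi/3$, the coefficient of $p^3$ in \eqref{super4} is congruent to $L_2(e^{2\pi i/3})$. The known congruence $\sum_{k<p/3}k^{-2}\equiv\frac12(\frac p3)B_{p-2}(\frac13)\pmod p$, where $B_{p-2}$ is the Bernoulli polynomial, then gives for $p\geq5$
\[
\sum_{k=0}^{p-1}(2k+1)P_k\left(-\tfrac13\right)^3\equiv\Big(\frac p3\Big)p+\frac{p^3}4B_{p-2}\left(\tfrac13\right)\pmod{p^4}.
\]
The hyperbolic triangle with angles $\frac\pi2,\frac\pi4,\frac\pi6$ gives for $p\geq5$
\[
\sum_{k=0}^{p-1}(2k+1)P_k(\sqrt2)P_k(\sqrt3)P_k(\sqrt{3/2})\equiv\Big(\frac{-2}p\Big)p\pmod{p^3}.
\]
The hypothesis on the angles cannot be weakened.

\begin{theorem}\label{converse}
Let $p\geq7$, and let $\cO$ be the ring of integers of a finite unramified extension of $\Q_p$. Let $z_0,\dots,z_3\in\cO$ have product $1$, with all $1-z_j$ and $1-z_iz_j$ $(i\neq j)$ units. Suppose that each $x_i\pm x_j$ $(1\leq i,j\leq3)$ is zero or a unit. Then \eqref{super} holds for every $M$ if and only if all $z_j$ are roots of unity.
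\end{theorem}

For a triangle with algebraic $x_j$, these hypotheses exclude only finitely many primes, and any other single prime decides whether the angles lie in $\Q\pi$.

Finally we treat four factors, as in van Hamme's (C.2). Let $\cO$ be the ring of integers of a finite unramified extension of $\Q_p$, let $x_1,\dots,x_4\in\cO$, and put $\Delta(x,y,w)=x^2+y^2+w^2-2xyw-1$. Suppose that $\Delta(x_1,x_2,w)\Delta(x_3,x_4,w)$ has four distinct roots $w$ modulo $p$. Then
\[
\cC:\quad y_1^2=\Delta(x_1,x_2,w),\qquad y_2^2=\Delta(x_3,x_4,w)
\]
is an elliptic curve over $\cO$. Its origin $O$ is the point at infinity where $y_1/w=y_2/w=1$, and $\omega=dw/(y_1y_2)$ is an invariant differential.

\begin{theorem}\label{quad}
Suppose that $\cC$ is the canonical lift of an ordinary elliptic curve, and that its points with $w\in\{1,-1,\infty\}$ have finite order prime to $p$. Let $\phi:\cC\to\cC^\sigma$ be the isogeny lifting Frobenius, and define $\gamma$ by $\phi^*\omega^\sigma=(p/\gamma)\omega$. Then the sums $G_N=\sum_{k=0}^{N-1}(2k+1)\prod_{j=1}^4P_k(x_j)$ satisfy
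\[
G_{pM}\equiv p\gamma\,G_M^\sigma\pmod{(pM)^3}.
\]
\end{theorem}

For example, when $(x_j)=(0,0,0,\sqrt2)$, the curve $\cC$ is $2$-isogenous to the CM curve $y^2=w^4-1$, on which the points in question have order dividing $4$. If $a_p$ is the trace of Frobenius of this curve, then for $p\equiv1\pmod4$
\[
\sum_{k=0}^{(p-1)/2}(4k+1)(-1)^k\frac{(\frac12)_k^3}{k!^3}P_{2k}(\sqrt2)\equiv pa_p-\frac{p^2}{a_p}\pmod{p^3}.
\]

Section \ref{prelim} contains lemmas on $\Lambda_a$ and on a single Jacobi polynomial. The theorems are proved in Sections \ref{secmain}--\ref{secquad}, and Section \ref{secconj} records what is left open.

\section{Preliminaries}\label{prelim}

We often use that $e^{bx}\equiv1+bx\pmod{b^2}$ for $b\in p\Z_p$ and $x\in\cO$. A prime on a sum restricts it to positive indices not divisible by $p$. For $p\mid k$, pairing $i$ with $k-i$ gives $\sum'_{i<k}1/i\equiv0\pmod k$ in $\Z_p$. If also $p\geq5$, we have the Wolstenholme type congruences
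\begin{equation}\label{wolst}
{\sum_{i<k}}'\frac1{i^2}\equiv0\pmod k,\qquad {\sum_{i<k}}'\frac1i\equiv0\pmod{k^2}.
\end{equation}

\subsection{The $p$-adic logarithms}

\begin{lemma}\label{Lambda}
The limit $\Lambda_a(x)$ exists. We have $\varphi_x(a)\equiv\varphi_x(b)$ and $\Lambda_a(x)\equiv\Lambda_b(x)$ modulo $a-b$, and
\[
\Lambda_{a+1}(x)=x\big(\varphi_x(a)+\Lambda_a(x)\big),\qquad \Lambda_0(x)=-\ell(1-x).
\]
\end{lemma}

\begin{proof}
The congruence for $\varphi_x$ follows from the exponential series, since $p^{i-2}/i!\in\Z_p$ for $i\geq2$. So $\varphi_x$ has period $q$ modulo $q$. This gives the existence of the limit, its congruence, and the recursion. For the last identity, regard $x$ and $\lambda=\ell(x)$ as independent variables, with $x^\sigma=x^pe^{-p\lambda}$. Both sides lie in the $p$-adic completion of $\Z_p[\lambda,x,(1-x)^{-1}]$, and both have the power series expansion $\sum_{j\geq1}x^j\varphi_x(-j)$.
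\end{proof}

In the same way $L_m(x)$ exists and has the expansion $\sum'x^j/j^m$. Hence $pL_1(x)=\log\frac{1-x^p}{(1-x)^p}$ and $dL_2(x)=L_1(x)\dlog x$. Replacing $j$ by $q-j$ shows that $L_2(1/x)=-L_2(x)$.

\subsection{The Jacobi polynomials}

For one argument $t$, with $s=1-t$, put
\[
A=R_N(a;t),\quad \hat A=R_N(a+1;t),\quad B=R_{N-1}(a+1;t),\quad Q=sR_{N-1}(a+2;t),
\]
and $C=B-A$, $D=\hat A-A$. These lie in $\Z_p[t]$ and are continuous in $a\in\Z_p$. Let $X=(s-y)/(1-y)$ and $X^N=\sum X_iy^i$. When $b=N+a$ is a positive integer, the binomial theorem for $X=1-t/(1-y)$ gives
\begin{equation}\label{coeff}
A=\sum_{i<b}X_i,\qquad B=\sum_{i<b}s^{i-b}X_i,\qquad Q=\sum_{i\leq b}s^{i-b}X_i,\qquad D=X_b.
\end{equation}
Differentiating $X^N$ shows that $bX_b=N(A-B)$. Therefore, for all $a$,
\begin{equation}\label{rel}
Q=B+D,\qquad (N+a)D=-NC,\qquad aD=N(A-Q).
\end{equation}
When $N=pM$ and $p\mid a$, a bar means that $(N,a,t)$ is replaced by $(M,a/p,t^\sigma)$.

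\begin{lemma}\label{frob}
Let $t,s\in\cO^\times$, $N=pM$ and $a\in p\Z_p$, and let $I$ be the ideal $(N,a)$. Then
\[
\bar A\equiv A+N\ell(t)C\pmod{NI},\qquad \bar D\equiv D-N\varphi_s(a)Q\pmod{N^2}.
\]
\end{lemma}

\begin{proof}
By continuity we may take $b=N+a$ to be a positive integer. Extend $\sigma$ to $\cO[[y]]$ by $y^\sigma=y^p$. Then
\[
X^N\equiv(1+N\ell(X))\sum_i\bar X_iy^{pi}\pmod{N^2},\qquad
\ell(X)=\sum_{j\geq0}s^{-j}\varphi_s(j)y^j+{\sum_j}'\frac{y^j}j .
\]
Let $c_j$ be the coefficient of $y^j$ in $\ell(X)$, and write $k=b-pi$. Since $pi\bar X_i\equiv0\pmod N$, we have $k\bar X_i\in I$ and $(k-a)\bar X_i\in(N)$.

By Lemma \ref{Lambda}, for $k>0$,
\[
c_0+\dots+c_{k-1}=s^{-k}\Lambda_k(s)-\Lambda_0(s)+{\sum_{j<k}}'\frac1j\equiv\ell(t)\big(1-(s^\sigma)^{-k/p}\big)\pmod k .
\]
Thus \eqref{coeff} gives $A\equiv\bar A-N\ell(t)\bar C\pmod{NI}$.

Next, $c_k=(s^\sigma)^{-k/p}e^{-k\ell(s)}\varphi_s(k)$. In $c_k\bar X_i$ modulo $N$ we may replace $k$ by $a$ in the last two factors of $c_k$. Hence $D\equiv\bar D+Ne^{-a\ell(s)}\varphi_s(a)\bar Q\pmod{N^2}$. Now \eqref{rel} yields $C\equiv\bar C\pmod I$ and $Q\equiv e^{-a\ell(s)}\bar Q\pmod N$, and both claims follow.
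\end{proof}

For $a=0$ we have $C=-D$. In particular
\begin{equation}\label{Wbar}
W_j\equiv\bar W_j,\qquad W_j^*\equiv\bar W_j^*\pmod N .
\end{equation}

\section{Proof of (B.2), (E.2) and (F.2) with three parameters}\label{secmain}

This section rests on a recurrence in $a$, which plays the role of the WZ pairs in \cite{Zudilin,GuoWang}. A subscript $j$ means $t=t_j$. Define
\[
\tau_N(a)=\tau(A,D)=N\cyc D_1A_2A_3-a\cyc A_1D_2D_3-(N+2a)D_1D_2D_3 .
\]
Substituting $\hat A=A+D$, $Q=A-aD/N$ and $B=Q-D$ shows that
\begin{align}
\tau_N(a)&=(N+a)\cyc A_1\hat A_2\hat A_3-(N+2a)\hat A_1\hat A_2\hat A_3-(2N+a)A_1A_2A_3\label{tau1}\\
&=(N+2a)B_1B_2B_3-(N+a)\cyc Q_1B_2B_3+(2N+a)Q_1Q_2Q_3\label{tau2}\\
&=\frac{N^2}a\cyc(Q_1A_2A_3-A_1Q_2Q_3)-(N+2a)D_1D_2D_3,\label{tau3}
\end{align}
the last for $a\ne0$. For $N=0$, \eqref{tau1} still holds and $\tau_0(a)=0$.

\begin{lemma}\label{rec}
We have $\Phi_N(a)-\xi\Phi_N(a+1)=\tau_N(a)$.
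\end{lemma}

\begin{proof}
The left hand side is $S_N(a)-(s_1+s_2+s_3-1)S_N(a+1)+s_1s_2s_3S_N(a+2)$. When $N$ increases by $1$, $B$ becomes $\hat A$ and $Q$ becomes $Q^+=sR_N(a+2;t)$. Gauss's contiguous relation in the second upper parameter reads
\[
(N+a+1)Q^+=\big(a+(2N+a+1)s\big)\hat A-(N+a)A .
\]
Insert this in the middle term of \eqref{tau2} for $\tau_{N+1}(a)$, and subtract \eqref{tau1}. We find that $\tau_{N+1}(a)-\tau_N(a)$ equals
\[
(2N+a)A_1A_2A_3-(s_1+s_2+s_3-1)(2N+a+1)\hat A_1\hat A_2\hat A_3+(2N+a+2)Q_1^+Q_2^+Q_3^+ .
\]
This is also the increment of the left hand side.
\end{proof}

Put $u_j=s_j/\xi$ and $v_j=\eta/s_j$, so that $v_1=s_2s_3/\xi$. From the definition of $\xi$ and $\eta$,
\[
(Y-s_1)(Y-s_2)(Y-s_3)-(Y-1)(Y-\xi)(Y-\eta)=t_1t_2t_3Y .
\]
Taking $Y=s_1,\xi,\eta$ gives
\[
(1-u_1)(1-v_1)=-\frac{t_2t_3}\xi,\qquad \prod_j(1-u_j)=\frac{t_1t_2t_3}{\xi^2},\qquad \prod_j(1-v_j)=-\frac{t_1t_2t_3}{\xi}.
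\]
In particular $1-u_j$ and $1-v_j$ are units. Write $\ell_0=\ell(\xi)$, $\ell_j=\ell(s_j)$, $\mu_j=\ell(t_j)$, $\alpha_j=\ell(1-u_j)$ and $\beta_j=\ell(1-v_j)$. Let $\mu,\alpha,\beta$ be the sums over $j=1,2,3$. Then
\begin{equation}\label{logs}
\alpha_1+\beta_1=\mu_2+\mu_3-\ell_0,\qquad \alpha=\mu-2\ell_0,\qquad \beta=\mu-\ell_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For a function $\lambda$ and triples $F,G$, put
\[
\langle\lambda;F,G\rangle=\cyc\big(\lambda(u_1)G_1F_2F_3-\lambda(v_1)F_1G_2G_3\big).
\]
We must show that $N^3$ divides
\[
E(a)=\Phi_N(a)-p\rho_a\Phi_M(a')^\sigma-N^2\langle\Lambda_a;A,B\rangle .
\]
This is continuous in $a$, and the integers $a\geq-N$ are dense in $\Z_p$. So it is enough to prove that $E(-N)\equiv0$ and $E(a)\equiv\xi E(a+1)$ modulo $N^3$.

The symmetry $R_k(-c;t)=R_{c-k}(-c;t)$ gives $S_N(1-N)=0$ and $S_N(-N)=-N$. Also $A=B=1$ at $a=-N$. Hence, by \eqref{logs},
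\[
E(-N)=-N+Ne^{N\ell_0}-N^2(\beta-\alpha)\equiv0\pmod{N^3}.
\]

If $p\nmid a$, then $(a+1)'=a'$ and $\xi\rho_{a+1}=\rho_a$. If $p\mid a$, then $(a+1)'=a'+1$, $\xi\rho_{a+1}=\xi^\sigma\rho_a$ and $\rho_a=e^{-a\ell_0}$. Let $\varphi$ denote the function $x\mapsto\varphi_x(a)$. By Lemmas \ref{Lambda} and \ref{rec},
\begin{equation}\label{step}
E(a)-\xi E(a+1)=\tau(A,D)-\Big[e^{-a\ell_0}\tau(\bar A,\bar D)\Big]+N^2\big(\langle\varphi+\Lambda_a;\hat A,Q\rangle-\langle\Lambda_a;A,B\rangle\big).
\end{equation}
The term in square brackets occurs only when $p\mid a$. In it the form $\tau$ keeps its coefficients $N$ and $a$, so that $\tau(\bar A,\bar D)=p\tau_M(a')^\sigma$.

Suppose that $p\nmid a$. Then $D\equiv0\pmod N$ by \eqref{rel}, and $\varphi=-1/a$. So \eqref{tau3} shows that \eqref{step} vanishes modulo $N^3$.

Suppose now that $p\mid a$. By continuity we may assume $a\neq0$. Let $I=(N,a)$, and put
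\[
\kappa_1=\frac{\partial\tau}{\partial A_1}=N(D_2A_3+A_2D_3)-aD_2D_3,\qquad D_j^*=D_j-N\varphi_{s_j}(a)Q_j .
\]
By \eqref{rel} we have $ID_j\subset(N)$, and therefore $I\kappa_j\subset(N^2)$. At any arguments congruent to $(A,D)$ modulo $N$, we have $\partial\tau/\partial D_j\equiv0\pmod N$ and $\partial\tau/\partial A_j\equiv\kappa_j\pmod{N^2}$. Changing one argument at a time, Lemma \ref{frob} gives
\[
e^{-a\ell_0}\tau(\bar A,\bar D)\equiv e^{-a\ell_0}\tau(A,D^*)+N\cyc\mu_1C_1\kappa_1\pmod{N^3}.
\]
Since $A_j-aD_j^*/N=e^{a\ell_j}Q_j$, applying \eqref{tau3} to $(A,D^*)$ gives
\begin{align*}
e^{-a\ell_0}\tau(A,D^*)-\tau(A,D)&=N^2\langle\varphi;A,Q\rangle-(N+2a)\big(e^{-a\ell_0}D_1^*D_2^*D_3^*-D_1D_2D_3\big)\\
&\equiv N^2\langle\varphi;A,Q\rangle+(N+2a)\Big(a\ell_0D_1D_2D_3+N\cyc\ell_1Q_1D_2D_3\Big)
\end{align*}
modulo $N^3$, where we used $ID_j\subset(N)$ again.

Insert these two congruences in \eqref{step}. After cancellation, every term containing $\varphi$ or $\Lambda_a$ has a factor $N^2D_j$. As $aD_j\equiv0\pmod N$, we may replace $\varphi$ by $\ell$ and $\Lambda_a$ by $\Lambda_0$. Put $r=a/N\in\Q_p$, so that
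\[
A=Q+rD,\qquad \hat A=Q+(1+r)D,\qquad B=Q-D,\qquad C=-(1+r)D .
\]
Then \eqref{step} is congruent to $N^2Z$ modulo $N^3$, where
\begin{align*}
Z={}&\langle\ell;\hat A,Q\rangle-\langle\ell;A,Q\rangle+\langle\Lambda_0;\hat A,Q\rangle-\langle\Lambda_0;A,B\rangle\\
&-(1+2r)\Big(r\ell_0D_1D_2D_3+\cyc\ell_1Q_1D_2D_3\Big)+(1+r)\cyc\mu_1D_1(D_2Q_3+Q_2D_3+rD_2D_3).
\end{align*}
Expand $Z$ in the $Q_j$ and $D_j$, using $\Lambda_0(u_j)=-\alpha_j$ and $\Lambda_0(v_j)=-\beta_j$. The coefficient of $Q_1Q_2Q_3$ is $0$. Up to cyclic permutation, the other coefficients are
\begin{align*}
D_1Q_2Q_3:&\quad \beta-\alpha-\ell_0,\\
Q_1D_2D_3:&\quad r(\beta-\alpha-\ell_0)+(1+r)(\mu_2+\mu_3-\ell_0-\alpha_1-\beta_1),\\
D_1D_2D_3:&\quad r^2(\mu-\alpha-2\ell_0)+r(\mu-\beta-\ell_0).
\end{align*}
They all vanish by \eqref{logs}. This proves the theorem when the $t_j$ and $s_j$ are units.

For the last assertion, let $\cO$ be the $p$-adic completion of $\Z_p[[s_1,s_2,s_3]][(s_1s_2s_3)^{-1}]$, with $s_j^\sigma=s_j^p$. Let $\xi\in\Z_p[[s_1,s_2,s_3]]$ be the root with constant term $-1$. Every term of the congruence is then a power series in the $s_j$, and $\eta$, $\ell(\xi)$, $\Lambda_a(u_j)$, $\Lambda_a(v_j)$ have no constant term. Comparing constant terms finishes the proof.
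\end{proof}

\section{Proof of the criterion for triangles}\label{sectri}

\begin{proof}[Proof of Corollary \ref{legendre}]
Take $a=0$ in Theorem \ref{main}, and subtract the same congruence with $\xi$ and $\eta$ interchanged. Since $\Lambda_0(x)=-\ell(1-x)$, we get
\[
\delta T_N\equiv p(\delta T_M)^\sigma+N^2\cyc\big(\ell(z_0z_1)B_1A_2A_3+\ell(z_1)A_1B_2B_3\big)\pmod{N^3}.
\]
Now substitute $B=A+C$ and use $\sum_{j=0}^3\ell(z_j)=0$.
\end{proof}

Since $\ell$ vanishes on roots of unity, this proves \eqref{super} and one direction of Theorem \ref{converse}. For the rest we need the following identity of rational differential forms in $z_1,z_2,z_3$.

\begin{lemma}\label{ode}
We have $d(\delta T_N)=N^2\sum_{j=0}^3W_j\dlog z_j$.
\end{lemma}

\begin{proof}
Let $R=P_k(1-2t)$ and $H=ts\,dR/dt$. The relations
\[
(1-x^2)P_k'=k(P_{k-1}-xP_k)=(k+1)(xP_k-P_{k+1})
\]
show that the pair $(sR+H/\nu,\;tR-H/\nu)$ is $(A,C)$ at $N=k+1$ when $\nu=k+1$, and is $(A,-C)$ at $N=k$ when $\nu=-k$. (For $k=0$ we have $H=0$.) At these two values of $N$, the right hand side is thus $\nu^2\omega_0+\nu\omega_1+\omega_2+\omega_3/\nu$, where $\omega_i$ has degree $i$ in the $H_j$. Here $\omega_3=H_1H_2H_3\dlog(z_0z_1z_2z_3)=0$. So the right hand side increases by $(2k+1)(\omega_0+\omega_1)$ from $N=k$ to $N=k+1$. Eliminating $z_0$, we have
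\begin{align*}
\omega_0&=R_1R_2R_3\cyc s_1(1-s_2-s_3)\dlog z_1,\\
\omega_1&=\cyc H_1R_2R_3\big((1-s_2-s_3)\dlog z_1-s_2\dlog z_2-s_3\dlog z_3\big),
\end{align*}
where $R_j$ is the value of $R$ at $t_j$. Logarithmic differentiation of \eqref{param} shows that the sum in $\omega_0$ is $d\delta$, and that the form in parentheses in $\omega_1$ is $\delta\dlog(t_1/s_1)=\delta\,dt_1/(t_1s_1)$. Hence $\omega_0+\omega_1=d(\delta R_1R_2R_3)$, and the lemma follows by induction on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Assume \eqref{super} for all $M$, and suppose that some $\ell(z_j)$ is nonzero. Write $\ell(z_j)=p^e\lambda_j$, where the $\lambda_j\in\cO$ are not all divisible by $p$. By Corollary \ref{legendre}, $\sum\lambda_jW_j\equiv0\pmod p$ whenever $p^{e+1}\mid N$. Let $q$ be the size of the residue field. By \eqref{Wbar}, $W_j$ is unchanged modulo $p$ when $N$ is multiplied by $q$. So $\sum\lambda_jW_j\equiv0\pmod p$ for every $N\geq1$.

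Since $\sum\lambda_j=0$, the conditions $\partial z_j/z_j=\lambda_j$ define a nonzero tangent vector $\partial$ to the torus $z_0z_1z_2z_3=1$ over the residue field, at the reduction of our point. By Lemma \ref{ode}, $\partial(\delta T_N)=0$ for all $N$. Taking $N=1,2,3$, we see that $\partial$ kills $\delta$, $x_1x_2x_3$ and $\prod(3x_j^2-1)$. It therefore kills the three elementary symmetric functions of the $x_j^2$, so that
\begin{equation}\label{partial}
\sum_{j=1}^3\frac{x_j\,\partial x_j}{Y-x_j^2}=0
\end{equation}
for an indeterminate $Y$.

By \eqref{param}, $x_1=x_2$ is equivalent to $z_1=z_2$, and $x_1=-x_2$ is equivalent to $z_0=z_3$. In these cases $\lambda_1=\lambda_2$ or $\lambda_0=\lambda_3$, respectively. Thus any relation $x_i=\pm x_j$ with $i\ne j$ implies $\partial x_i=\pm\partial x_j$. By hypothesis there are no further such relations modulo $p$. So \eqref{partial} gives $\partial x_j=0$ whenever $x_j\neq0$. If exactly one $x_j$ is zero, then $\partial x_j=0$ follows from $\partial(x_1x_2x_3)=0$. If $x_i=x_j=0$ with $i\neq j$, then both signs apply, and again $\partial x_i=\partial x_j=0$.

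Hence $\partial$ kills $\delta$ and all $x_j$, and so all $z_j$, a contradiction. Therefore $\ell(z_j)=0$ for all $j$. This means that $z_j^\sigma=z_j^p$, and so $z_j^q=z_j$.
\end{proof}

\section{Proof of the congruence for triangles modulo $N^4$}\label{secfour}

In this section $p\geq5$ and $a=0$. We work in the $p$-adic completion $\cR$ of $\Z_p((g))((z_1))((z_2))((z_3))$, where $\sigma$ raises each variable to its $p$th power. Let $\CT$ denote the constant term in $g$. Let $\Pi$ be the projection that keeps the monomials whose exponents are all divisible by $p$. On differential forms, $\Pi$ acts on the coefficients of $\dlog g$ and $\dlog z_j$. It commutes with $d$, with $\CT$, and with multiplication by elements of $\cR^\sigma$.

\begin{lemma}\label{frob2}
Let $t$ and $s=1-t$ be units of $\cR$. There are $h(t),\tilde h(t)\in\cR$ such that
\[
A\equiv(1+N^2h(t))\bar A-N\ell(t)\bar C,\qquad C\equiv(1+N^2\tilde h(t))\bar C-N\ell(s)\bar A\pmod{N^3},
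\]
with $h(t)+\tilde h(t)=\ell(s)\ell(t)$ and $dh(t)=\ell(s)\dlog t-p^{-1}\ell(t)\dlog s^\sigma$.
\end{lemma}

\begin{proof}
In this proof we write $A=A_N(t)=\sum a_N(j)t^j$ and $C=C_N(t)=\sum c_N(j)t^j$. For $j\geq1$,
\[
a_N(j)=-\frac{N^2}{j^2}\pi_N(j),\qquad c_N(j)=\frac Nj\pi_N(j),\qquad \pi_N(j)=\prod_{0<i<j}\Big(1-\frac{N^2}{i^2}\Big)=\sum_{i<j}a_N(i).
\]
Note that $pk\,a_M(k)=-Nc_M(k)$ and $pk\,c_M(k)\equiv0\pmod N$. So \eqref{wolst} gives $a_N(pk)\equiv a_M(k)$ and $c_N(pk)\equiv c_M(k)$ modulo $N^3$. For $p\nmid j$ we have $\pi_N(j)\equiv\sum_{pk<j}a_M(k)\pmod{N^2}$, and
\[
\frac{a_M(k)}{j^2}\equiv\frac{a_M(k)}{(j-pk)^2}\pmod N,\qquad
\frac{a_M(k)}j\equiv\frac{a_M(k)}{j-pk}+\frac{Nc_M(k)}{(j-pk)^2}\pmod{N^2}.
\]
Together these say that, modulo $N^3$,
\[
A_N(t)\equiv(1-N^2L_2(t))A_M(t^p),\qquad C_N(t)\equiv(1+N^2L_2(t))C_M(t^p)+NL_1(t)A_M(t^p).
\]
This holds for power series in $t$, hence in the completion of $\Z_p[t,s^{-1}]$, and hence in $\cR$.

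Now integrate the system $dA_M=-MC_M\dlog t$, $dC_M=-MA_M\dlog s$ repeatedly from $t^\sigma$ to $t^p$. A $k$-fold iterated integral has the form $\sum_{j\geq k}b_j(t^p-t^\sigma)^j/j!$ with $b_j\in\cR$, so it is divisible by $p^{\min(k,3)}$. Thus, modulo $N^3$,
\[
A_M(t^p)\equiv(1+M^2I_1)\bar A-N\ell(t)\bar C,\qquad C_M(t^p)\equiv(1+M^2I_2)\bar C-N(\ell(s)+L_1(t))\bar A,
\]
where $I_1=\int_{t^\sigma}^{t^p}\log\big(\frac{1-w}{s^\sigma}\big)\frac{dw}w$ and $I_1+I_2=p^2\ell(t)(\ell(s)+L_1(t))$. The lemma follows with $h=p^{-2}I_1-L_2(t)$ and $\tilde h=p^{-2}I_2+L_2(t)-\ell(t)L_1(t)$.
\end{proof}

Put
\[
U_0=\frac{(g-z_2)(g-z_3)}{(g-1)(g-z_2z_3)},\qquad U_1=\frac{(g-z_0^{-1})(g-z_1^{-1})}{(g-1)(g-z_2z_3)},\qquad u=t_1U_0 .
\]
By \eqref{param}, $1-u=s_1U_1$. We write $A_u$, $C_u$ for the values of $A$, $C$ at $t=u$.

\begin{lemma}\label{ct}
Let $f_N=\delta T_N/N$ and $F=A_1C_u-C_1A_u$. Then $f_N=\CT F$.
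\end{lemma}

\begin{proof}
By the addition theorem for Legendre polynomials, $P_k(x_2)P_k(x_3)$ is the constant term in $v$ of $P_k(1-2u)$, where $u=(1-v)(t_2s_3-s_2t_3/v)$. The Christoffel--Darboux formula then gives
\[
T_N=-N\Res_{v=0}\frac{F\,dv}{(t_1-u)v}.
\]
Put $Y=s_3(s_2+t_2v)$ and $g=(Y-\eta)/(Y-\xi)$. Then
\[
u=-\frac{(Y-s_2)(Y-s_3)}{Y-s_2s_3}=t_1U_0,\qquad \frac{dv}{(t_1-u)v}=\frac{dY}{(Y-\xi)(Y-\eta)}=-\frac{dg}{\delta g},
\]
and $v=0$ corresponds to $g=z_2z_3$. So $f_N=\Res_{g=z_2z_3}F\,dg/g$. The rational function $F$ of $g$ vanishes at $g=0$, and its only poles are $1$ and $z_2z_3$. In $\cR$ the two polar parts are expanded in powers of $g$ and of $z_2z_3/g$, respectively. Hence this residue is $\CT F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangle}]
Only \eqref{super4} remains. We first show that
\begin{equation}\label{Pi}
\Pi f_N\equiv f_M^\sigma\pmod{N^3}.
\end{equation}
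By Lemma \ref{frob2},
\[
F\equiv\bar F+N\big(\ell(U_0)\bar C_1\bar C_u-\ell(U_1)\bar A_1\bar A_u\big)+N^2\big(\tilde J\bar A_1\bar C_u-J\bar C_1\bar A_u\big)\pmod{N^3},
\]
where $J=h(u)-h(t_1)-\ell(t_1)\ell(U_1)$ and $J+\tilde J=\ell(U_0)\ell(U_1)$.

Each of $\ell(t_1)$, $\ell(s_1)$, $\ell(U_0)$, $\ell(U_1)$ is a signed sum of series $\ell(1-w)=-\sum'w^j/j$, where $w$ is a monomial that is not a $p$th power. So $\Pi$ kills all four. For $U_0$ the monomials are $z_2/g$, $z_3/g$, $g$, $z_2z_3/g$. For $U_1$ they are $z_1z_2z_3/g$, $z_1g$, $g$, $z_2z_3/g$. All powers of $g$ in $\ell(U_i)$ are prime to $p$, so $\Pi$ also kills the product of $\ell(U_i)$ or $d\ell(U_i)$ with anything free of $g$. Moreover, two distinct monomials from these lists are independent modulo $p$th powers. Therefore $\Pi(\ell(U_0)\ell(U_1))=2K$ and $\Pi(\ell(U_1)\,d\ell(U_0))=dK$, where
\[
K=\frac12\sum_{w\in\{g,\,z_2z_3/g\}}\Pi\big(\ell(1-w)^2\big)=\sum_{w\in\{g,\,z_2z_3/g\}}\ \sum_{k>0,\ p\mid k}\frac{w^k}k{\sum_{i<k}}'\frac1i .
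\]
Since $\dlog t=d\ell(t)+p^{-1}\dlog t^\sigma$, Lemma \ref{frob2} gives $d\Pi h(t)=\Pi(\ell(1-t)\,d\ell(t))$ for $t=t_1$ and $t=u$. It follows that $d\Pi J=dK$. Thus $\Pi J=K+c$ and $\Pi\tilde J=K-c$ for some $c\in\Z_p$, and
\[
\Pi f_N\equiv f_M^\sigma+N^2\CT(K\bar F)-cN^2\CT(\bar A_1\bar C_u+\bar C_1\bar A_u)\pmod{N^3}.
\]
By \eqref{wolst}, $K=g\,\partial K_1/\partial g$ with $K_1\in\cR$. The differential system in the proof of Lemma \ref{frob2} shows that $d\bar A\equiv d\bar C\equiv0\pmod N$. Integration by parts therefore gives $\CT(K\bar F)\equiv0\pmod N$. The remaining terms are power series in $z_1,z_2,z_3$. At the origin we have $x_j=-1$, $\delta=-1$ and $u=g/(g-1)$. There $f_N=(-1)^N=f_M$, while the last constant term is $\pm1$. Hence $c\equiv0\pmod N$, which proves \eqref{Pi}.

Now put $\Theta=f_N-f_M^\sigma-N^2\sum_jV_j\bar W_j^*$. As $\Pi V_j=0$, we have $\Pi\Theta\equiv0\pmod{N^3}$. For a monomial $w\neq1$ we have $dL_2(w)=-\ell(1-w)\dlog w$. So \eqref{param} gives
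\[
dV_0=-\cyc\ell(t_1)\dlog z_1,\qquad dV_1=-\ell(t_1)\dlog z_0-\ell(s_3)\dlog z_2-\ell(s_2)\dlog z_3,
\]
and cyclically for $V_2$ and $V_3$. By Lemmas \ref{ode} and \ref{frob2},
\[
d(f_N-f_M^\sigma)=N\sum_{j=0}^3(W_j-\bar W_j)\dlog z_j\equiv N^2\sum_{j=0}^3\bar W_j^*\,dV_j\pmod{N^3}.
\]
As $d\bar W_j^*\equiv0\pmod N$, we get $d\Theta\equiv0\pmod{N^3}$. Every monomial in $\Theta-\Pi\Theta$ has an exponent prime to $p$, and so $\Theta\equiv\Pi\Theta\equiv0\pmod{N^3}$.

Finally, $N\Theta$ lies in the $p$-adic completion of the ring obtained from $\Z_p[z_1,z_2,z_3]$ by inverting the $z_j$, $1-z_j$ and $1-z_iz_j$. That ring embeds in $\cR$ modulo each power of $p$, so $N\Theta\equiv0\pmod{N^4}$ holds there. Specialization to $m$th roots of unity commutes with $\sigma$. With \eqref{Wbar}, this gives \eqref{super4}.
\end{proof}

\section{Proof of the congruence for quadrilaterals}\label{secquad}

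Here we apply Corollary \ref{legendre} with the Frobenius of the canonical lift. The use of this isogeny to obtain supercongruences goes back to Coster and van Hamme \cite{CvH}; see also \cite{CDLNS}.

\begin{proof}[Proof of Theorem \ref{quad}]
The addition theorem can be written $P_k(x_3)P_k(x_4)=-\Res_OP_k(w)\,dw/y_2$. Hence $G_N=-\Res_O(y_1T_N\,\omega)$, where $T_N$ now has the arguments $x_1,x_2,w$, and $y_1=2\delta$.

The $p$-adic completion $\mathcal A$ of $\cO((1/w))$ has the Frobenius lift $f\mapsto\phi^*f^\sigma$. The elements $1\pm x_1$, $1\pm x_2$ and $1\pm w$ are units of $\mathcal A$, because $\Delta(x_1,x_2,w)$ has discriminant $4(1-x_1^2)(1-x_2^2)$. So Corollary \ref{legendre} and \eqref{Wbar} hold in $\mathcal A$, and give
\[
y_1T_N\equiv p\,\phi^*(y_1T_M)^\sigma+2N^2\sum_{j=0}^3\ell(z_j)\bar W_j\pmod{N^3}.
\]
The ring $\mathcal A$ is free of rank $p$ over the image of $\phi^*$. Let $\operatorname{Tr}$ and $\operatorname{Nm}$ be the trace and norm, which on rational functions are those of the isogeny $\phi$. The trace formula for residues gives
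\[
\Res_O(h\cdot\phi^*f^\sigma\cdot\omega)=\frac\gamma p\Res_O(\operatorname{Tr}(h)f^\sigma\omega^\sigma)\qquad(f,h\in\mathcal A).
\]
With $h=1$, the first term of the congruence contributes $p\gamma G_M^\sigma$ to $G_N$. It remains to show that $\operatorname{Tr}\ell(z_j)=\log(\operatorname{Nm}(z_j)/z_j^\sigma)$ is zero.

Since $\xi\eta=s_1s_2s_3$ and $(s_1-\xi)(s_1-\eta)=s_1t_2t_3$, and cyclically, the divisor of $z_j$ is supported on the points with $w\in\{1,-1,\infty\}$. Each such point $P$ has order prime to $p$, so $\phi(P)=P^\sigma$. Thus $\operatorname{Nm}(z_j)/z_j^\sigma$ is a constant $c\equiv1\pmod p$. The involution $\iota:y_1\mapsto-y_1$ has fixed points, so it is $P\mapsto\iota(O)-P$. As $\iota(O)$ lies over $w=\infty$, we have $\phi\iota=\iota^\sigma\phi$. But $\iota$ interchanges $\xi$ and $\eta$, and so it inverts $z_j$. Hence $c=c^{-1}$, and $c=1$.
\end{proof}

\section{Conjectures}\label{secconj}

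We have found the term of order $N^3$ only for the Legendre sums of Theorem \ref{triangle}. In particular, our results contain the refinement modulo $p^4$ of Guo and Wang \cite{GuoWang} for $a=\frac12$, but not for general $a$. We expect, but have not proved, the following.

\begin{itemize}
\item[(1)] For $p\geq5$, the difference of the two sides in Theorem \ref{main} is congruent modulo $N^4$ to $N^3$ times a trilinear form in the pairs $(A_j,B_j)$ whose coefficients do not depend on $M$.
\item[(2)] For algebraic $x_1,\dots,x_4$ and all but finitely many ordinary primes, the two hypotheses of Theorem \ref{quad} are necessary for its congruence to hold for every $M$ with some constant $\gamma$.
\end{itemize}

\end{document}
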